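\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Enumeration of Young tableaux in strips of arbitrary slope and thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Baryshnikov--Romik formula for Young tableaux in a diagonal strip to all periodic strips with arbitrary ends, and express the growth rate through the zeros of an explicit entire function. We then let the thickness grow, and evaluate the asymptotic constant for the shape between two similar triangles, for every slope and every ratio of sizes. In particular, the thick ribbon constant of Morales, Pak and Panova is given by complete elliptic integrals. The analysis combines an exact Coulomb gas formula for the shape between two cores with a conformal mapping.
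\end{abstract}

\section{Introduction}

\subsection{Young tableaux in a diagonal strip}

For a skew Young diagram $D$, let $f(D)$ be the number of standard Young tableaux of shape $D$. If $D$ is a zig-zag, these tableaux are the up-down permutations, which Andr\'e counted by the Taylor coefficients of $\tan x+\sec x$. Baryshnikov and Romik \cite{BR} thickened the zig-zag to an \emph{$m$-strip}, with $m$ cells in each column of its body. Their main result \cite[Theorem 4]{BR} writes $f(D)/|D|!$ as a determinant of order $\lfloor m/2\rfloor$, whatever the length of the strip, whose entries are linear combinations of Andr\'e's coefficients. They also announced an extension to stacks of periodic ribbons.

Stanley \cite{St} later found generating functions for some further periodic families. The ribbon determinants of Lascoux--Pragacz \cite{LP} and Hamel--Goulden \cite{HG} have bounded order for a stack of ribbons, and were applied to skew staircases in \cite{MPP2}. Their order can be unbounded for other strips, including $m$-strips with $m$ odd; Jin \cite{Jin} reproved the formula of \cite{BR} by introducing thickened ribbons. In this paper we treat every periodic strip, and then strips whose thickness is comparable to their length.

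We encode diagrams as follows. Two sets of integers $A=\{a_1<\dots<a_N\}$ and $B=\{b_1<\dots<b_N\}$ with $a_i\le b_i$ describe the skew diagram $D$ whose $i$-th row from the bottom has contents $a_i+1,\dots,b_i$. The diagonal of content $t$ then has $|A\cap(-\infty,t)|-|B\cap(-\infty,t)|$ cells. Aitken's formula \cite{Ai} reads
\begin{equation}\label{aitken}
\frac{f(D)}{|D|!}=\vol(A,B):=\det\left(\frac1{(b_j-a_i)!}\right)_{i,j},
\end{equation}
where $1/m!=0$ for $m<0$. The determinant vanishes if some $a_i>b_i$, so it is never negative.

\subsection{Periodic strips}

Fix $0<r<p$ and two $r$-element sets $A,B\subset\{0,\dots,p-1\}$ with $a_i\le b_i$ for all $i$. Fix also a \emph{tail} $A_-,B_-\subset\Z_{<0}$ and a \emph{head} $A_+,B_+\subset\Z_{\ge0}$, which are finite sets with
$$|A_-|-|B_-|=|B_+|-|A_+|=k\ge1 .$$
Put $A^{(n)}=A_-\cup\bigcup_{m=0}^{n-1}(A+pm)\cup(A_++pn)$, and define $B^{(n)}$ likewise. We assume that this pair encodes a diagram $D_n$ (a condition independent of $n$), and call $D_n$ a \emph{periodic strip}. The body of $D_n$ has slope $r/(p-r)$, and its shortest diagonal has $k$ cells. Every connected skew shape invariant under an oblique translation gives such a body, once the origin of contents is placed at a shortest diagonal. The two boundaries need not be translates of each other.

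Let
$$E_{ab}(z)=\sum_{m\ge0}\frac{(-1)^{rm}z^m}{(b-a+pm)!},\qquad M(z)=\big(E_{ab}(z)\big)_{a\in A,\,b\in B},$$
and put $\Delta(z)=\det M(z)$ and $c=\Delta(0)=\vol(A,B)>0$. For $a<0\le b$ define $X_n(a,b)$ by
\begin{multline}\label{Xdef}
\sum_{n\ge0}X_n(a,b)z^n=E_{ab}(z)\\
-\sum_{b'\in B,\ a'\in A}E_{ab'}(z)\,\big(M(z)^{-1}\big)_{b'a'}\,\big(E_{a'b}(z)-E_{a'b}(0)\big).
\end{multline}

\begin{thm}[Enumeration formula]\label{thmdet}
Let $X_n=(X_n(a,b))_{a\in A_-,b\in B_+}$ and $T_\pm=(1/(b-a)!)_{a\in A_\pm,b\in B_\pm}$. Then
$$f(D_n)=|D_n|!\;c^n\det\begin{pmatrix}T_-&X_n\\0&T_+\end{pmatrix}.$$
If $B_-=A_+=\emptyset$, the determinant is $\det X_n$, of order $k$. In general it is a linear combination of $k\times k$ minors of $X_n$ with coefficients independent of $n$.
\end{thm}

\begin{thm}[Growth rate]\label{thmspec}
The zeros of $\Delta$ are simple and form an infinite sequence $0<z_1<z_2<\cdots$. For every head and tail there is a constant $C>0$ such that
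$$f(D_n)=|D_n|!\left(\frac{c}{z_1z_2\cdots z_k}\right)^n\Big(C+O\big((z_k/z_{k+1})^n\big)\Big).$$
\end{thm}

For $p=2$, $A=\{0\}$ and $B=\{0\}$ or $\{1\}$, we have $\Delta(z)=\cos\sqrt z$ or $\sin\sqrt z/\sqrt z$. The diagrams with $B_-=A_+=\emptyset$ then include, after transposition, the $m$-strips of \cite{BR} with $m=2k$ or $2k+1$. For another example take $p=4$ and $A=B=\{0,1\}$, a strip bounded by staircases with $2\times2$ steps. Here $\Delta(w^4)=(1+\cos w\cosh w)/2$, so the growth rate is governed by the first $k$ positive roots of $\cos w\cosh w=-1$.

\subsection{Thick strips}

Let $\delta_m=(m-1,\dots,2,1)$. The \emph{thick ribbon} $\delta_{2m}/\delta_m$ is a diagonal strip with $N=m(3m-1)/2$ cells. Morales, Pak and Panova \cite{MPP4} conjectured that $(\log f(\delta_{2m}/\delta_m)-\frac12N\log N)/N$ has a limit $\gamma$. Morales, Pak and Tassy \cite{MPT} proved this by a variational principle (see also \cite{Sun,Go}), and noted that no closed formula for $\gamma$ was known. The best bounds were $-0.2368\le\gamma\le-0.1648$, and Pantone's numerical extrapolation suggested $\gamma\approx-0.1842$; see \cite{Pak}. We start with this case. Write
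$$\mathbf K(q)=\int_0^{\pi/2}\frac{dt}{\sqrt{1-q\sin^2t}},\qquad \mathbf E(q)=\int_0^{\pi/2}\sqrt{1-q\sin^2t}\,dt .$$

\begin{thm}[Thick ribbons]\label{thmribbon}
Let $q\approx0.994269$ be the unique solution in $(0,1)$ of $4\mathbf E(q)=(4-3q)\mathbf K(q)$. Then
$$\log f(\delta_{2m}/\delta_m)=\tfrac12N\log N+\gamma N+O(\sqrt N\log N),$$
where
$$\gamma=\frac12\log\frac{3e\,\mathbf K(q)^2}{8\pi^2}+\frac1{12}\log\frac{1-q}{q^4}\approx-0.18424 .$$
\end{thm}

This is one member of a family covering all slopes and thicknesses. For real $0<\rho<1$ and $0<\ell<L$, consider the skew diagram
$$D_\rho(L,\ell)=\Big\{(i,j)\in\N^2:\ \ell<\frac i\rho+\frac j{1-\rho}\le L\Big\},\qquad \N=\{1,2,\dots\}.$$
Put $\kappa=\rho(1-\rho)$, $\theta=\ell/L$ and $N=\kappa(L^2-\ell^2)/2$, so that the diagram has $N+O(L)$ cells. Let
$$F_1(q)={}_2F_1(\rho,1-\rho;1;q),\qquad F_2(q)={}_2F_1(\rho,1-\rho;2;q).$$
If $F_1=\sum c_jq^j$, then $F_2/F_1$ is the mean of $1/(j+1)$ under the weights $c_jq^j$. It therefore decreases strictly from $1$ to $0$ on $(0,1)$, and there is a unique $q=q(\rho,\theta)\in(0,1)$ with
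\begin{equation}\label{qdef}
F_2(q)=(1-\theta)F_1(q).
\end{equation}

\begin{thm}[Thick strips of any slope]\label{thmthick}
Fix $0<\rho<1$. As $L\to\infty$, uniformly in $0<\ell<L$,
$$\log f(D_\rho(L,\ell))=\tfrac12N\log N+\gamma(\rho,\theta)N+o(L^2),$$
where
\begin{multline*}
\gamma(\rho,\theta)=\frac12+\frac12\log\frac{\kappa(1-\theta^2)}2+\log F_1(q)\\
+\kappa\,\frac{1-\theta}{1+\theta}\log(1-q)-\frac{\theta^2}{1-\theta^2}\log q .
\end{multline*}
If $\rho$ is rational, the error term is $O(L\log L)$.
\end{thm}

Theorem \ref{thmdet} is an elementary block elimination in \eqref{aitken}, and Theorem \ref{thmspec} follows from total positivity. The main work is in Theorem \ref{thmthick}. In Section \ref{seccores} we write the number of tableaux between two $p$-cores as a sum of positive terms, indexed by sets of zeros of $p-1$ entire functions. In Section \ref{secequil} we solve the continuous version of the problem of finding the largest term.

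Several of the tools have precedents. The zeros of $\Delta$ are eigenvalues of a two-term differential equation, whose oscillation theory is classical \cite{El}. The passage from a Nikishin system of Cauchy transforms to a Coulomb gas with several species is familiar in random matrix theory; see \cite{HK}. Our explicit solution is close in spirit to the tangent plane method of Kenyon and Prause \cite{KP}. We do not use the variational principles cited above.

\section{The enumeration formula}

\begin{proof}[Proof of Theorem \ref{thmdet}]
Let $M_n$ be the part of the matrix \eqref{aitken} for $D_n$ with rows $a'+pl$ and columns $b'+pm$, where $a'\in A$, $b'\in B$ and $0\le l,m<n$. Put $x=(-1)^rz$. The $(l,m)$ block of $M_n$ is $[x^{m-l}]M$, which is zero for $m<l$. Hence $\det M_n=c^n$, and the $(m,l)$ block of $M_n^{-1}$ is $[x^{l-m}]M^{-1}$.

Take the Schur complement of $M_n$. The rows of the head vanish on the columns of the body and the tail, and the rows of the body vanish on the columns of the tail. So only the entries in a row $a\in A_-$ and a column $b+pn$, $b\in B_+$, are changed. Such an entry becomes
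$$\frac1{(b+pn-a)!}-\sum_{a',b'}\ \sum_{0\le m\le l<n}\frac{[x^{l-m}](M^{-1})_{b'a'}}{(b'+pm-a)!\,(b-a'+p(n-l))!}.$$
This is the coefficient of $x^n$ in \eqref{Xdef}, namely $(-1)^{rn}X_n(a,b)$. Every nonzero term of the remaining determinant uses exactly $k$ of these entries. The resulting sign $(-1)^{rnk}$ cancels the sign $(-1)^{rn(|A_-|+|B_-|)}$ that comes from moving $M_n$ to the upper left corner. The last assertion follows by Laplace expansion.
\end{proof}

\section{The spectrum of a periodic strip}

Let $J(x)$ be the matrix indexed by $\{0,\dots,p-1\}$ whose nonzero entries are $J_{i,i+1}=1$ and $J_{p-1,0}=x$. Put $g(x)=e^{J(x)}$, so that
$$g_{ab}(x)=\sum_{m\ge0}\frac{x^m}{(b-a+pm)!},\qquad \det g=1 .$$
We write $g[I,I']$ for the minor with rows $I$ and columns $I'$, and $\|I\|$ for the sum of the elements of $I$. Thus $\Delta(z)=g[A,B]((-1)^rz)$.

Let $I$ have $s$ elements, $0<s<p$. A \emph{move} $I\to I'$ replaces some $i\in I$ by $i+1\bmod p$, provided the latter is not in $I$. Its weight $\mathrm{wt}$ is $1$ if $i<p-1$, and $(-1)^{s-1}x$ if $i=p-1$.

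\begin{lem}\label{lempos}
Let $|I|=|I'|=s$ with $0<s<p$.

(a) The function $g[I,I']$ is not a polynomial, and it is positive when $(-1)^{s-1}x>0$.

(b) We have
$$\Big(\|I'\|-\|I\|+px\frac d{dx}\Big)g[I,I']=\sum_{I\to I''}\mathrm{wt}\cdot g[I'',I']=\sum_{I''\to I'}\mathrm{wt}\cdot g[I,I''].$$
\end{lem}

\begin{proof}
The $s$-th exterior power of $e^J$ is the exponential of the matrix of weights. So $g[I,I']$ is the sum, over all sequences of moves from $I$ to $I'$, of the product of the weights divided by the factorial of the length. A sequence with $d$ moves from $p-1$ to $0$ has length $\|I'\|-\|I\|+pd$. There are arbitrarily long sequences from $I$ to $I'$, which gives (a). The operator in (b) multiplies each term by its length, and we then split off the first or the last move.
\end{proof}

We use the theorem of Aissen, Edrei, Schoenberg and Whitney \cite[Chapter 8]{Ka}. It states that if all minors of a nonzero Toeplitz matrix $(e_{j-i})_{i,j\ge0}$ are nonnegative, where $e_m=0$ for $m<0$, then
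$$\sum_m e_mz^m=Cz^de^{tz}\prod_i\frac{1+\alpha_iz}{1-\beta_iz},\qquad t,\alpha_i,\beta_i\ge0,\quad\sum_i(\alpha_i+\beta_i)<\infty .$$
In particular all poles of this function are positive.

\begin{prop}\label{propzeros}
The function $\Delta$ has infinitely many zeros, and they are positive and simple.
\end{prop}

\begin{proof}
The function is entire of order at most $1/p<1$ and is not a polynomial, so it has infinitely many zeros.

All minors of $M_n$ are nonnegative by \eqref{aitken}. By Jacobi's complementary minor identity, the same holds for the matrix $((-1)^{i+j}(M_n^{-1})_{ij})$. Its submatrix with rows $(b',m)$ and columns $(a',l)$, for fixed $a'$ and $b'$, is a section of the Toeplitz matrix of the series $\pm(M(z)^{-1})_{b'a'}$. Since $n$ is arbitrary, every entry of $M^{-1}$ has only positive poles. A zero of $\Delta$ is a pole of $\det M^{-1}$, and so it is positive.

Let $z_0$ be a zero, and evaluate all minors at $x_0=(-1)^rz_0$. By Lemma \ref{lempos}(a), those of order $r\pm1$ are positive (those of order $0$ and $p$ equal $1$). Fix $a\in A$ and $a'\notin A$. For $b\in B$ and $b'\notin B$, the Desnanot--Jacobi identity and $g[A,B]=0$ give
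\begin{multline*}
g[A,B-b+b']\;g[A-a+a',B]\\
=-\operatorname{sgn}(a'-a)\operatorname{sgn}(b'-b)\;g[A+a',B+b']\;g[A-a,B-b].
\end{multline*}
If $B-b+b'\to B$ is a move, its weight is $1$ when $b'<b$ and $-z_0$ when $b'>b$. Hence all terms of the last sum in Lemma \ref{lempos}(b), with $(I,I')=(A,B)$, are nonzero and have the same sign. It follows that $\Delta'(z_0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmspec}]
Since $z_j$ is a simple zero of $\det M$, the matrix $M^{-1}$ has a simple pole there, with a residue $V_jU_j^T$ of rank one. By \eqref{Xdef},
$$X_n(a,b)=\sum_{j=1}^k\phi_j(a)\psi_j(b)z_j^{-n}+O(z_{k+1}^{-n}),$$
where, up to nonzero factors depending only on $j$,
$$\phi_j(a)=\sum_{b'\in B}E_{ab'}(z_j)V_j(b'),\qquad\psi_j(b)=\sum_{a'\in A}U_j(a')\big(E_{a'b}(z_j)-E_{a'b}(0)\big).$$
Expand a $k\times k$ minor of $X_n$ by multilinearity in its rows. A nonzero term uses each vector $\psi_j$ at most once, so the minor equals
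$$\det(\phi_j(a))\det(\psi_j(b))\,(z_1\cdots z_k)^{-n}+O\big((z_1\cdots z_{k-1}z_{k+1})^{-n}\big).$$
With Theorem \ref{thmdet}, this proves the formula with some $C\ge0$.

To see that $C>0$, put $x_j=(-1)^rz_j$ and
$$y_j(t)=\sum_{b'\in B}\sum_{m\ge0}V_j(b')\,x_j^m\frac{t^{b'+pm}}{(b'+pm)!}.$$
Then $y_j\ne0$ and $y_j^{(p)}=x_jy_j$, so the $y_j$ are linearly independent. The beta integral gives $\phi_j(a)=\int_0^1y_j(t)(1-t)^{-a-1}dt/(-a-1)!$ for $a<0$. By the density of polynomials, $\phi_1,\dots,\phi_k$ are linearly independent functions on $\Z_{<0}$. The same argument, with $\sum_{a'}\sum_{m\ge1}U_j(a')x_j^mt^{pm-a'-1}/(pm-a'-1)!$ in place of $y_j$, applies to the $\psi_j$. Thus $C\neq0$ for some head and tail with $B_-=A_+=\emptyset$.

The cells of contents $0,\dots,pn$ form a poset that does not depend on the head and tail, and $D_n$ has only boundedly many other cells. Every linear extension of this poset extends to $D_n$ in at least one and at most $n^{O(1)}$ ways. So changing the head and tail changes $f(D_n)/|D_n|!$ by at most a polynomial factor, and $C$ never vanishes.
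\end{proof}

\section{A Coulomb gas identity for cores}\label{seccores}

Write $[s]=\{0,\dots,s-1\}$ and $Q_s=g[[s],[s]]$. For $0<s<p$, Proposition \ref{propzeros} shows that the zeros of $Q_s$ are simple and have the form $(-1)^su_{s,j}^p$ with $0<u_{s,1}<u_{s,2}<\cdots$. Put
$$\Xi_s=\{(-1)^su_{s,j}^{-p}:j\ge1\},\qquad\Xi_0=\Xi_p=\emptyset,\qquad\sigma_s=\frac1\pi\sin\frac{\pi s}p .$$
For integers $\alpha_0\ge\dots\ge\alpha_{p-1}\ge0$, let $A_\alpha=\{i+pm:0\le i<p,\ 0\le m<\alpha_i\}$. This is the abacus of a $p$-core. We write $V(S)$ for the Vandermonde product of a finite ordered set $S$.

\begin{thm}\label{thmgas}
Let $\alpha,\beta$ be two such sequences with equal sums, and suppose that $k_s:=\sum_{i<s}(\beta_i-\alpha_i)\ge0$ for all $s$. Then
\begin{equation}\label{gas}
\vol(A_\alpha,A_\beta)=\sum_{\substack{S_s\subset\Xi_s\\|S_s|=k_s}}\frac{\prod_{s=1}^{p-1}\Big(p^{k_s}V(S_s)^2\prod_{\xi\in S_s}|\xi|^{\alpha_{s-1}-\alpha_s+1}\Big)}{\prod_{s=1}^{p-2}\prod_{\xi\in S_s,\,\eta\in S_{s+1}}|\xi-\eta|}.
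\end{equation}
\end{thm}

For $p=2$ this is an eigenfunction expansion of the kind used in \cite{BR}, and it is equivalent to the Hankel determinant of normalized tangent numbers in \cite{MPP2}. The general case needs two lemmas.

\begin{lem}\label{lemasy}
Let $0<s<p$.

(a) We have $u_{s,j}=j/\sigma_s+O(1)$ and $\inf_j(u_{s,j+1}-u_{s,j})>0$.

(b) If $|I|=s$, then $g[I,[s]]/Q_s=O(|x|^{(\|I\|-\|[s]\|)/p})$ as $|x|\to\infty$, both along the ray $(-1)^{s-1}x>0$ and on a suitable sequence of circles centered at $0$.
\end{lem}

\begin{proof}
We have $g_{ab}(x)=p^{-1}\sum_{\tau^p=x}\tau^{a-b}e^\tau$. By the Cauchy--Binet formula,
$$g[I,[s]]=p^{-s}\sum_T\det(\tau^a)_{a\in I,\tau\in T}\,\det(\tau^{-b})_{b\in[s],\tau\in T}\,\exp\Big(\sum_{\tau\in T}\tau\Big),$$
where $T$ runs over the $s$-element sets of $p$-th roots of $x$. For $I=[s]$, the product of the two determinants is positive and is unchanged by rotating or rescaling $T$.

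Write $x=(-1)^su^p$ with $|\arg u|\le\pi/p$. The roots are $ue^{\pi il/p}$ with $l\equiv s\pmod 2$. Let $T_\pm$ consist of those with $\pm l\in\{s,s-2,\dots,2-s\}$. Their sums are $u(\eta\pm\pi i\sigma_s)$ for a real constant $\eta$. Throughout the closed sector, no other set $T$ maximizes the real part of the sum. Put $\Theta(u)=|e^{\eta u}|e^{\pi\sigma_s|\Im u|}$. By compactness there are $\epsilon,C>0$ with
$$Q_s=Ce^{\eta u}\cos(\pi\sigma_su)+O\big(e^{-\epsilon|u|}\Theta(u)\big),\qquad g[I,[s]]=O\big(|u|^{\|I\|-\|[s]\|}\Theta(u)\big).$$
For large $|u|$ outside fixed small discs around the zeros of the cosine, $|Q_s|$ is comparable to $\Theta(u)$. This gives (b), with the circles $\sigma_s|u|\in\N$. Rouch\'e's theorem gives exactly one zero in each distant disc, and (a) follows.
\end{proof}

Near $x=0$ we have the Gauss decomposition $g=\Lambda P$, with $\Lambda$ lower unitriangular and $P$ upper triangular. Here $\Lambda(0)$ is the identity, $P(0)$ is unitriangular, and
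$$\Lambda_{is}=g[[s]\cup\{i\},[s+1]]\,/\,Q_{s+1}\qquad(i\ge s).$$
By Lemma \ref{lempos}(a), $\Lambda_{is}(1/\xi)$ is finite for $\xi\in\Xi_s$.

\begin{lem}\label{lempf}
For $1\le s\le i\le p-1$ we have the absolutely convergent expansion
$$\Lambda_{i,s-1}(x)=-p\sum_{\xi\in\Xi_s}\frac{x\xi}{1-x\xi}\,\Lambda_{is}(1/\xi).$$
\end{lem}

\begin{proof}
There is only one move from $[s]$, so Lemma \ref{lempos}(b) gives $g[[s-1]\cup\{s\},[s]]=pxQ_s'$. Let $x_0$ be a zero of $Q_s$. Since $Q_{s+1}(x_0)\ne0$, row $i$ of $g(x_0)$, restricted to the columns $[s+1]$, is a combination of rows $0,\dots,s$. By Cramer's rule the coefficient of row $s$ is $\Lambda_{is}(x_0)$. Substituting this combination and using $Q_s(x_0)=0$, we get
$$g[[s-1]\cup\{i\},[s]](x_0)=\Lambda_{is}(x_0)\,px_0Q_s'(x_0).$$
Thus $\Lambda_{i,s-1}(x)/x$ has residue $p\Lambda_{is}(x_0)$ at $x_0$, and it has no other singularities. It is $O(|x|^{-1/p})$ on the circles of Lemma \ref{lemasy}(b), so it is the sum of its principal parts. The same lemma gives $\Lambda_{is}(1/\xi)=O(j^{\,i-s})$ at the $j$-th point of $\Xi_s$, where $|\xi|=O(j^{-p})$. As $i-s\le p-2$, the series converges absolutely.
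\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgas}]
The entry of \eqref{aitken} in row $i+pm$ and column $i'+pm'$ is
$$[x^{m'-m}]g_{ii'}=\sum_{j,l}[x^{l-m}]\Lambda_{ij}\cdot[x^{m'-l}]P_{ji'}.$$
A nonzero term has $j\le i'$ and $0\le l\le m'<\beta_{i'}\le\beta_j$, so $j+pl\in A_\beta$. The matrix is therefore a product of two square matrices, the second of which is unitriangular. Hence we may replace $g$ by $\Lambda$.

For $0\le s<p$ and $S\subset\Xi_s$ with $|S|=k_s$, define a determinant $Z_s(S)$ as follows. Its rows are indexed by the vector functions
$$(Y_s,\dots,Y_{p-1})=x^m(\Lambda_{is},\dots,\Lambda_{i,p-1}),\qquad s\le i<p,\quad0\le m<\alpha_i .$$
Its columns are the functionals $Y_s(1/\xi)$ for $\xi\in S$, and $[x^l]Y_j$ for $s\le j<p$ and $0\le l<\beta_j$. Then $\vol(A_\alpha,A_\beta)=\pm Z_0(\emptyset)$. We put $Z_p(\emptyset)=1$.

The rows with $i=s$ are $(x^m,0,\dots,0)$ for $m<\alpha_s$. In a row with $i>s$, Lemma \ref{lempf} gives
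$$Y_s(x)=-p\sum_{\eta\in\Xi_{s+1}}\frac{(x\eta)^{m+1}}{1-x\eta}\,Y_{s+1}(1/\eta).$$
Since $m+1\le\alpha_i\le\alpha_s$, subtracting multiples of the rows with $i=s$ replaces the exponent $m+1$ by $\alpha_s$. The Cauchy--Binet formula now yields
$$Z_s(S)=\pm p^{k_{s+1}}\sum_{S'\subset\Xi_{s+1},\ |S'|=k_{s+1}}K_s(S,S')\,Z_{s+1}(S').$$
Here $K_s(S,S')$ is the determinant obtained by applying the functionals $[x^l]$ ($l<\beta_s$) and evaluation at $1/\xi$ ($\xi\in S$) to the functions $x^m$ ($m<\alpha_s$) and $(x\eta)^{\alpha_s}/(1-x\eta)$ ($\eta\in S'$). We show in Appendix A.1 that
\begin{equation}\label{cauchy}
K_s(S,S')=\pm\,\frac{V(S)V(S')\prod_{\xi\in S}\xi^{1-\alpha_s}\prod_{\eta\in S'}\eta^{\alpha_s}}{\prod_{\xi\in S,\eta\in S'}(\xi-\eta)}.
\end{equation}
The signs $\pm$ do not depend on $S$ or $S'$. Iteration gives \eqref{gas} without the absolute values, up to an overall sign. The elements of $\Xi_s$ have sign $(-1)^s$, so all terms of the iterated sum have the same sign. The sum thus converges absolutely, and $\vol(A_\alpha,A_\beta)\ge0$ gives \eqref{gas}.
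\end{proof}

\section{The equilibrium problem}\label{secequil}

In this section $\rho=r/p$ and $0<\ell<L$, and $\kappa,N,q$ are as in the introduction. Put
\begin{equation}\label{ks}
k_s=\frac{L-\ell}p\min\{(1-\rho)s,\ \rho(p-s)\},\qquad k=k_r=\kappa(L-\ell),\qquad R=\frac L{F_1(q)} .
\end{equation}
Call a tuple $\nu=(\nu_1,\dots,\nu_{p-1})$ of measures on $(0,\infty)$ \emph{admissible} if $\nu_s$ has mass $k_s$, has density at most $\sigma_s$, and integrates $|\log u|$. Set $\nu_0=\nu_p=0$ and
\begin{align*}
\En(\nu)={}&\sum_s\iint\log|u^{-p}-v^{-p}|\,d\nu_s(u)\,d\nu_s(v)\\
&-\sum_s\iint\log(u^{-p}+v^{-p})\,d\nu_s(u)\,d\nu_{s+1}(v)-\ell\int\log u\,d\nu_r(u).
\end{align*}
All these integrals converge absolutely.

\begin{prop}\label{propequil}
The maximum of $\En$ over admissible tuples is
\begin{equation}\label{Estar}
\En^*=N\Big(\frac32-\log R\Big)+\frac{k^2}2\log(1-q)-\frac{\kappa\ell^2}2\log q .
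\end{equation}
It is attained at a tuple $\nu^*$ with densities at most $\sigma_s\min(1,L^2/u^2)$.
\end{prop}

\begin{proof}
\emph{Step 1: a conformal map.} On the upper half-plane let
$$w(\zeta)=\log R+(1-\rho)\log\zeta+\rho\log(\zeta-1)-\rho\log(1-q\zeta),$$
with branches that are real on $(1,1/q)$. The points $0,1,1/q$ cut the real line into four intervals, on which $\Im w$ equals $\pi,\pi\rho,0,\pi\rho$, from left to right. The derivative
$$w'(\zeta)=\frac{1-\rho}\zeta+\frac\rho{\zeta-1}-\frac\rho{\zeta-1/q}$$
has one zero in $(0,1)$ and one in $(1/q,\infty)$. At these zeros $|e^w|$ attains its maximum $u_0$ on the first interval and its minimum $u_1$ on the second. The formula for $w$ shows that $u_0<R<u_1$, and $R\le L$. By the argument principle, $w$ maps the half-plane conformally onto the strip $0<\Im w<\pi$ with two slits removed from the line $\Im w=\pi\rho$. The left slit is $\Re w\le\log u_0$, and the right slit is $\Re w\ge\log u_1$.

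A point of a slit has a preimage $\zeta^-$ for its lower side and a preimage $\zeta^+$ for its upper side. We have $0<\zeta^+\le\zeta^-<1$ on the left slit, and $1/q<\zeta^-\le\zeta^+$ on the right slit.

\emph{Step 2: a Cauchy integral.} Let $m(t)=\sigma_r|e^{w(t)}|$ for $0<t<1$, and
$$H(\zeta)=H(\infty)+\int_0^1\frac{m(t)}{t-\zeta}\,dt,$$
with $H(\infty)$ real. The function $m$ is H\"older continuous and vanishes at $0$ and $1$, so $H$ is H\"older continuous up to the real line. There $\Im H$ equals $\Im e^w$ on $(0,1)$ and zero elsewhere. Euler's integral for ${}_2F_1$ and \eqref{qdef} give
\begin{align*}
H(0)-H(1)&=\sigma_rR\int_0^1t^{-\rho}(1-t)^{\rho-1}(1-qt)^{-\rho}dt=RF_1(q)=L,\\
H(\infty)-H(1/q)&=\sigma_rRq\int_0^1t^{1-\rho}(1-t)^\rho(1-qt)^{-\rho-1}dt\\
&=\tfrac12R\kappa q\;{}_2F_1(1+\rho,2-\rho;3;q)=R\big(F_1(q)-F_2(q)\big)=\ell .
\end{align*}
Choose $H(\infty)$ so that $H(0)=\rho L$. Since $m'=w'm$, integration by parts and partial fractions give
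$$H'(\zeta)=(1-\rho)\frac{H(\zeta)-H(0)}\zeta+\rho\,\frac{H(\zeta)-H(1)}{\zeta-1}-\rho\,\frac{H(\zeta)-H(1/q)}{\zeta-1/q}.$$
As $\zeta H'\to0$ at infinity, $(1-\rho)H(\infty)=-\rho H(1/q)$. Consequently
\begin{equation}\label{Hvalues}
\big(H(0),H(1),H(1/q),H(\infty)\big)=\big(\rho L,\,-(1-\rho)L,\,-(1-\rho)\ell,\,\rho\ell\big),
\end{equation}
and
\begin{equation}\label{ode}
w'H-H'=\frac{\kappa L}{\zeta(1-\zeta)}-\frac{\kappa\ell q}{1-q\zeta}.
\end{equation}
Therefore the function
$$G=H+\kappa L\log\frac\zeta{\zeta-1}+\kappa\ell\log(1-q\zeta),$$
regarded as a function of $w$, satisfies $dG/dw=H$. Its imaginary part is $0$ on the edges of the strip, $\Im e^w-\pi\kappa L$ on the left slit, and $-\pi\kappa\ell$ on the right slit. Substituting \eqref{Hvalues}, we find at the four ends of the slit strip, up to $o(1)$,
\begin{equation}\label{ends}
\begin{aligned}
G&=-(1-\rho)Lw+c_-&&(\zeta\to1),&G&=\rho L(w-\pi i)+c_+&&(\zeta\to0),\\
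G&=-(1-\rho)\ell w+d_-&&(\zeta\to1/q),&G&=\rho\ell(w-\pi i)+d_+&&(\zeta\to\infty).
\end{aligned}
\end{equation}
The four constants are real, and
\begin{equation}\label{consts}
\begin{gathered}
c_-=(1-\rho)L(\log R-1)-k\log(1-q),\qquad c_+=-\rho L(\log R-1),\\
d_-=(1-\rho)\ell\big(\log(R/q)-1\big)-k\log(1-q).
\end{gathered}
\end{equation}

\emph{Step 3: the measures.} Define
\begin{align*}
G_-&=G+(1-\rho)Lw-c_-&&(0<\Im w<\pi\rho),\\
G_+&=G-\rho L(w-\pi i)-c_+&&(\pi\rho<\Im w<\pi).
\end{align*}
Both tend to $0$ as $\Re w\to-\infty$. The functions $\Im G_\pm/\pi$ agree on the line $\Im w=\pi\rho$, and so form a bounded continuous function $h$ on the closed strip. It vanishes on the edges, and its derivative in the real direction is $\Im H/\pi$. The maximum principle in the slit strip, applied to $\Im H$ and the positive harmonic functions $\Im e^w$ and $\Im(-u_0^2e^{-w})$, gives
$$0\le\Im H\le\Im e^w\cdot\min\big(1,u_0^2|e^w|^{-2}\big).$$
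Hence $\nu_s^*((0,u])=h(\log u+\pi is/p)$ defines a measure with density at most $\sigma_s\min(1,L^2/u^2)$. By \eqref{ends} its mass is $k_s$, so $\nu^*$ is admissible. The density of $\nu_r^*$ is $\sigma_r$ on $(0,u_0)$ and $0$ on $(u_1,\infty)$.

\emph{Step 4: the potentials.} The first variation of $\En$ at $\nu^*$ in its $s$-th argument is
\begin{multline*}
U_s(u)=2\int\log|u^{-p}-v^{-p}|\,d\nu_s^*(v)\\
-\int\log(u^{-p}+v^{-p})\,d(\nu_{s-1}^*+\nu_{s+1}^*)(v)-1_{[s=r]}\,\ell\log u .
\end{multline*}
Let $\Phi_s(w)=\int\log(1-(-1)^se^{pw}v^{-p})\,d\nu_s^*(v)$, with the principal branch. In the strip $\pi(s-1)/p<\Im w<\pi s/p$, the function $\Phi_s-\Phi_{s-1}$ is analytic and tends to $0$ as $\Re w\to-\infty$. Its imaginary part is bounded and has boundary values $\pi h$ on both edges. By uniqueness for bounded harmonic functions,
\begin{equation}\label{Phi}
\Phi_s-\Phi_{s-1}=G_-\quad(s\le r),\qquad\Phi_s-\Phi_{s-1}=G_+\quad(s>r).
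\end{equation}
Since $p(2k_s-k_{s-1}-k_{s+1})=1_{[s=r]}(L-\ell)$, we have
$$U_s(u)=\Re(2\Phi_s-\Phi_{s-1}-\Phi_{s+1})(\log u+\pi is/p)-1_{[s=r]}L\log u .$$
By \eqref{Phi}, $U_s=0$ for $s\ne r$, and $U_r=U^*:=c_+-c_-$ on $[u_0,u_1]$. Outside this interval $U_r=U^*+\Re G(\zeta^-)-\Re G(\zeta^+)$, so that
\begin{equation}\label{Uprime}
uU_r'(u)=\Re H(\zeta^-)-\Re H(\zeta^+).
\end{equation}
This is negative on both slits. On the right slit, the reason is that $H$ increases on $(1/q,\infty)$. On the left slit, the right side of \eqref{ode} is positive for $0<\zeta<1$ because $\ell<L$. Thus $\Re H/|e^w|$ decreases on $(0,1)$, while $|e^w|$ takes the same value at $\zeta^+<\zeta^-$. We conclude that $U_r\ge U^*$ on $(0,u_0)$ and $U_r\le U^*$ on $(u_1,\infty)$.

\emph{Step 5: optimality.} Let $\nu$ be admissible, and let $\epsilon_s$ be the image of $\nu_s-\nu_s^*$ under $u\mapsto(-1)^su^{-p}$. Then
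\begin{multline*}
\En(\nu)-\En(\nu^*)=\int(U_r-U^*)\,d(\nu_r-\nu_r^*)\\
+\frac12\sum_{s=0}^{p-1}\iint\log|\xi-\eta|\,d(\epsilon_s-\epsilon_{s+1})(\xi)\,d(\epsilon_s-\epsilon_{s+1})(\eta).
\end{multline*}
The first term is nonpositive, since $\nu_r\le\nu_r^*$ on $(0,u_0)$ and $\nu_r\ge\nu_r^*$ on $(u_1,\infty)$. The double integrals are nonpositive because the measures have total mass zero, $\log|x|=\int_0^\infty(e^{-t}-e^{-tx^2})\,dt/(2t)$, and the Gaussian kernel is positive definite. So $\nu^*$ is a maximizer. Its energy is evaluated in Appendix A.2.
\end{proof}

\section{Proof of Theorems \ref{thmribbon} and \ref{thmthick}}

Let $\omega(\epsilon)=\epsilon\log(2+1/\epsilon)$.

\begin{lem}\label{lemcont}
Let $D=\lambda/\mu$ and $D'=\lambda'/\mu'$, with $\lambda,\lambda'$ inside an $L\times L$ square and $|\lambda\triangle\lambda'|+|\mu\triangle\mu'|\le\epsilon L^2$. Then
$$\log\big(f(D)L^{-|D|}\big)-\log\big(f(D')L^{-|D'|}\big)=O(L^2\omega(\epsilon)).$$
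\end{lem}

\begin{proof}
By passing through $(\lambda\cup\lambda')/(\mu\cap\mu')$, changing one boundary at a time, we may assume that $D'\subset D$ and that $Y=D\setminus D'$ is a lower or upper ideal of $D$. With $y=|Y|$ we then have
$$f(D')f(Y)\le f(D)\le\binom{|D|}yf(D')f(Y),\qquad\frac{y!}{(2L)^y}\le f(Y)\le L^y .$$
The upper bound on $f(Y)$ comes from choosing a row for each entry. The lower bound comes from filling the at most $2L$ antidiagonals in turn, each in any order. Stirling's formula completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmthick}]
First let $\rho=r/p$, $\ell\in p\N$ and $L-\ell=p^2d$ with $d\in\N$. Implied constants depend only on $p$. Take
$$\alpha_i=\frac\ell p1_{[i<r]}+2(p-1-i)+rd,\qquad\beta_i=\alpha_i+pd\,1_{[i<r]}-rd .$$
The numbers $k_s$ of Theorem \ref{thmgas} are then those of \eqref{ks}, and the exponent of $|\xi|$ in \eqref{gas} is $3+1_{[s=r]}\ell/p$. Up to boundedly many exceptions, $A_\alpha$ consists of an initial interval of integers, followed by a stretch of length $\ell$ in which exactly the residues $0,\dots,r-1$ occur. The same holds for $A_\beta$ with $L$ in place of $\ell$. So the two cores differ in $O(L)$ cells from the two triangles that define $D_\rho(L,\ell)$.

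We claim that
\begin{equation}\label{claim}
\log\vol(A_\alpha,A_\beta)=\En^*+O(L\log L).
\end{equation}
Regard each $S_s$ as a set of indices $j$, and let $W(S)$ be the corresponding term of \eqref{gas}. Let $\nu_s^S$ have density $\sigma_s$ on the union of the intervals $I_{s,j}=((j-1)/\sigma_s,j/\sigma_s]$, $j\in S_s$. Then $\nu^S$ is admissible, and
\begin{equation}\label{smear}
\log W(S)=\En(\nu^S)-(2p-1)\sum_s\sum_{j\in S_s}\log u_{s,j}+O(L\log L).
\end{equation}
To see this, note that the functions
\begin{equation}\label{lip}
\log u,\qquad\log(u^{-p}+v^{-p}),\qquad\log|u^{-p}-v^{-p}|-\log|u-v|
\end{equation}
are Lipschitz in $(\log u,\log v)$. By Lemma \ref{lemasy}(a), the mean of $|\log u-\log u_{s,j}|$ over $I_{s,j}$ is $O(1/j)$. For $j\ne j'$, the mean of $\log|u-v|$ over $I_{s,j}\times I_{s,j'}$ is $\log|u_{s,j}-u_{s,j'}|+O(1/|j-j'|)$. Each $S_s$ consists of $O(L)$ distinct indices, so these errors add up to $O(L\log L)$. Finally, a diagonal square $I_{s,j}^2$ contributes $-(p+1)\log u_{s,j}+O(1)$ to $\En(\nu^S)$ and has no counterpart in $W$, while the factor $|\xi|^3$ contributes $-3p\log u_{s,j}$ to $\log W$.

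Since $\En(\nu^S)\le\En^*$ and $\sum_ju_{s,j}^{1-2p}<\infty$, summing over $S$ gives the upper bound in \eqref{claim}.

For the lower bound, choose $v_{s,i}$ with $\nu_s^*((0,v_{s,i}])=i-\frac12$ for $1\le i\le k_s$, and let $S_s=\{\lceil\sigma_sv_{s,i}\rceil\}$. The density bound in Proposition \ref{propequil} shows that these indices are distinct and $O(L^2)$. It also shows that the Lipschitz function $e_s(v)=(\nu_s^S-\nu_s^*)((0,v])$ is $O(\min(v,1,L^2/v))$. We integrate by parts in one variable. Each function in \eqref{lip} has integral $O(\int|e_s(v)|\,dv/v)=O(\log L)$ against $\nu_s^S-\nu_s^*$. The integral of $\log|u-v|$ is also $O(\log L)$, uniformly in $u$: the range $|u-v|\le1$ contributes $O(1)$ because $e_s$ is Lipschitz, and the rest is bounded by $\int_{|u-v|>1}|e_s(v)|\,dv/|u-v|$. All masses are $O(L)$, so $\En(\nu^S)=\En^*+O(L\log L)$. Now \eqref{smear} proves \eqref{claim}.

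Define
$$\chi_L(\rho,\theta)=L^{-2}\log\big(f(D)L^{-|D|}\big)\quad\text{for }D=D_\rho(L,\theta L),$$
and
$$\chi(\rho,\theta)=\frac{\kappa(1-\theta^2)}2\left(\gamma(\rho,\theta)+\frac12\log\frac{\kappa(1-\theta^2)}2\right).$$
The theorem asserts that $\chi_L\to\chi$ uniformly in $\theta$, with error $O(L^{-1}\log L)$ for rational $\rho$. For the special parameters above, this error bound follows from \eqref{claim}, \eqref{Estar}, Stirling's formula and Lemma \ref{lemcont}.

For $|L-L'|$ bounded, Lemma \ref{lemcont} also gives
$$\chi_L(\rho,\theta)-\chi_{L'}(\rho',\theta')=O\big(\omega(|\rho-\rho'|+|\theta-\theta'|+1/L)\big).$$
When $\rho$ is rational, every pair $(L,\ell)$ is within bounded distance of a special pair. Since $\chi$ is continuous on $(0,1)^2$, we get $\chi_L\to\chi$ pointwise, first for rational $\rho$ and then for all $\rho$. Hence $\chi$ has modulus of continuity $O(\omega)$, and the convergence is uniform. For rational $\rho$, rounding to a special pair changes both $\chi_L$ and $\chi$ by $O(\omega(1/L))=O(L^{-1}\log L)$, which gives the stated error term.
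\end{proof}

\begin{proof}[Proof of Theorem \ref{thmribbon}]
We have $\delta_{2m}/\delta_m=D_{1/2}(4m,2m)$, so $\rho=\theta=\frac12$. In this case
$$F_1=\frac2\pi\mathbf K,\qquad F_2=\frac4{\pi q}\big(\mathbf E-(1-q)\mathbf K\big),$$
and \eqref{qdef} becomes $4\mathbf E=(4-3q)\mathbf K$. Now substitute in Theorem \ref{thmthick}. Replacing the area $3m^2/2$ by the number of cells costs $O(m\log m)$.
\end{proof}

\section{Further comments and questions}

\paragraph{1. The eigenfunctions.} The functions $y_j$ in the proof of Theorem \ref{thmspec} solve $y^{(p)}=(-1)^rz_jy$, with $y^{(i)}(0)=0$ for $i\in[p]\setminus B$ and $y^{(i)}(1)=0$ for $i\in A$. They take the place of the sines and cosines of \cite{BR}. Using more poles of \eqref{Xdef} gives an asymptotic expansion of $f(D_n)/|D_n|!$ to any order. We do not claim that this expansion converges for every head and tail.

\paragraph{2. Other shapes.} Theorem \ref{thmgas} allows arbitrary gaps $\alpha_{s-1}-\alpha_s$ and $\beta_{s-1}-\beta_s$. When several gaps are large, the two boundaries become polygons. It would be interesting to solve the corresponding equilibrium problem, in which slits should appear on several lines.

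\paragraph{3. Open problem: Lower order terms.} We have not determined $f(D_\rho(L,\ell))$ up to a factor $1+o(1)$, even for thick ribbons. The positive sum \eqref{gas} seems a natural starting point.

\section*{Appendix A. Two computations}

\subsection*{A.1. Proof of \eqref{cauchy}}

Write $\alpha=\alpha_s$, $\beta=\beta_s$ and $\Pi(x)=\prod_{\eta\in S'}(1-x\eta)$, and note that $\alpha+|S'|=\beta+|S|$. The given functions lie in the span of $x^i/\Pi(x)$, $0\le i<\alpha+|S'|$. The first $\alpha+|S'|$ Taylor coefficients of this basis form a unitriangular matrix. Those of the given functions form a block triangular matrix with determinant $\pm V(S')\prod\eta^\alpha$, which is therefore the determinant of the change of basis.

Applying the given functionals to the basis $x^i/\Pi(x)$ also produces a block triangular matrix. Its determinant is
$$\det\left(\frac{\xi^{-i}}{\Pi(1/\xi)}\right)_{\xi\in S,\ \beta\le i<\beta+|S|}=\pm\frac{V(S)\prod_{\xi}\xi^{-\beta-|S|+1+|S'|}}{\prod_{\xi,\eta}(\xi-\eta)}.$$
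The exponent of $\xi$ equals $1-\alpha$, and multiplying the two determinants gives \eqref{cauchy}. \qed

\subsection*{A.2. Proof of \eqref{Estar}}

Put $\mathcal I_s=\int\log u\,d\nu_s^*$. Integrating $U_s$ against $\nu_s^*$ and summing over $s$, we get
\begin{equation}\label{twoE}
2\En(\nu^*)=kU^*+\int(U_r-U^*)\,d\nu_r^*-\ell\,\mathcal I_r .
\end{equation}
By \eqref{consts}, $U^*=-L(\log R-1)+k\log(1-q)$.

As $\Re w\to+\infty$ along the middle line of the strip $\pi(s-1)/p<\Im w<\pi s/p$, dominated convergence gives
$$\Re(\Phi_s-\Phi_{s-1})=p(k_s-k_{s-1})\Re w-p(\mathcal I_s-\mathcal I_{s-1})+o(1).$$
Comparing with \eqref{Phi} and \eqref{ends}, we find $p(\mathcal I_s-\mathcal I_{s-1})=c_--d_-$ for $s\le r$. Hence
$$\mathcal I_r=\rho(c_--d_-)=k(\log R-1)+\kappa\ell\log q .$$

Finally, integration by parts and \eqref{Uprime} give
$$\int(U_r-U^*)\,d\nu_r^*=-\sigma_r\int_0^{u_0}uU_r'(u)\,du=\int_0^1m\,w'\Re H\,dt=\frac1{2\pi}\Im\int_0^1H^2w'\,dt .$$
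The function $H^2w'$ is real on the rest of the real line. Apply Cauchy's theorem in the upper half-plane, with indentations at $0$, $1$, $1/q$ and $\infty$. By \eqref{Hvalues}, the last expression equals
$$\tfrac12\big((1-\rho)H(0)^2+\rho H(1)^2-\rho H(1/q)^2-(1-\rho)H(\infty)^2\big)=\tfrac12\kappa(L^2-\ell^2)=N .$$
Substituting these three values in \eqref{twoE} and using $k(L+\ell)=2N$ gives \eqref{Estar}. \qed

\end{document}
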